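\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Zed}{{\mathbb Z}}
\newcommand{\Rat}{{\mathbb Q}}
\newcommand{\Cx}{{\mathbb C}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Counting Cappell-Shaneson knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $n\geq 44$, every positive-dimensional algebraic family of Cappell-Shaneson polynomials of degree $n$ is of log general type. Given Vojta's height inequality, a proof of which was recently announced, it follows that only finitely many knot complements fibre with fibre a punctured $n$-torus.
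\end{abstract}

\section{Introduction}\label{INTRODUCTION}

Cappell and Shaneson \cite{CS} found higher-dimensional relatives of the trefoil and the figure-8 knot: knotted $(n-1)$-spheres in homotopy $(n+1)$-spheres whose complements are punctured $n$-torus bundles over the circle. They used them to show that a knot need not be determined by its complement. When $n=3$ the ambient manifolds are the Cappell-Shaneson homotopy $4$-spheres, and one of the complements is the two-pentachoron manifold of Budney, Burton and Hillman \cite{BBH}. There are infinitely many such complements for each of $n=3,4,5,6$, and examples are known for $n=7$ \cite{CS, GJ, EIP1}. Cappell and Ruberman have asked whether the construction can be carried out in every dimension, see \cite{EIP1}. This is open for every $n\geq 8$ \cite{EIP2}. This note shows that the behaviour in high dimensions is different from that seen so far: the infinite families stop.

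Here is the construction. A matrix $A\in SL_n(\Zed)$ acts on $T^n=\Real^n/\Zed^n$. Let $N_A$ be its mapping torus, and let $CS(A)$ be $N_A$ with the zero section removed. The characteristic polynomial $f$ of $A$ determines the integer
$$R(f)=\prod_{k=1}^{n-1}\det(I-\Lambda^kA).$$
If $R(f)\neq 0$, the Wang sequence shows that $N_A$ has the rational homology of $S^1\times S^n$, and that the torsion subgroup of $H_*(N_A;\Zed)$ has order $|R(f)|$. When $R(f)=\pm1$, surgery on the zero section gives a homotopy sphere, in which $CS(A)$ is a knot complement. In this case $A$ is a {\it Cappell-Shaneson matrix}, and $f$ is a {\it Cappell-Shaneson polynomial}. Examples are $x^3-bx^2+(b-1)x-1$ and $x^4+bx^3-2(b+1)x^2+(b+1)x+1$, for any integer $b$.

Section \ref{primarysec} proves the following for every $n\geq 44$.
\begin{itemize}
\item In the space of polynomials with $R\neq 0$, every positive-dimensional subvariety through a Cappell-Shaneson polynomial is of log general type (Theorem \ref{geomthm}). In particular, no algebraic curve contains infinitely many Cappell-Shaneson polynomials (Corollary \ref{curvecor}).
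\item Given Vojta's height inequality, there are only finitely many conjugacy classes of Cappell-Shaneson matrices in $SL_n(\Zed)$, and only finitely many knot complements fibred by a punctured $n$-torus (Corollary \ref{maincor}). More precisely, whenever $R(f)$ is odd, the coefficients of $f$ are bounded by a polynomial in $|R(f)|$ (Theorem \ref{heightthm}).
\end{itemize}
We also show that in large degree there are no Cappell-Shaneson polynomials with small Galois group (Proposition \ref{galoisprop}).

The height inequality is Vojta's Main Conjecture \cite{Voj}, needed here only for rational points over $\Rat$. A proof was announced in a preprint of December 2026 \cite{OAI}. We have not verified that proof, so we display the inequality as a hypothesis in the two statements that use it. Everything else in this note is unconditional. We do not decide whether the finite sets in Corollary \ref{maincor} are empty, so the question of Cappell and Ruberman itself remains open.

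\section{Counting the Cappell-Shaneson knot complements}\label{primarysec}

The number $R(f)$ is a product of $2^n-2$ factors, each equal to $1$ minus a product of roots of $f$. We will see that it can only be $\pm1$ if some factor is extremely small. In a family of polynomials this means that some factor vanishes at infinity to an order exponential in $n$. A Wronskian then converts that vanishing into positivity of the log canonical divisor, at a cost that is only polynomial in $n$.

Both steps adapt known devices. The first compares a random subset with a sparser random vector, as in the work of Hal\'asz \cite{Hal} and of Kahn, Koml\'os and Szemer\'edi \cite{KKS} on random sums and random matrices. The second is the Wronskian argument used for unit equations in function fields \cite{BM, Vol}, written in terms of logarithmic jet differentials, compare \cite{BD}.

Throughout, $n\geq 4$, and a {\it polynomial} $f$ is monic of degree $n$, with roots $x_1,\dots,x_n$ whose product is $1$. The non-constant coefficients below the leading one identify the set of polynomials with $\Cx^{n-1}\subset\Proj^{n-1}$. For $v\in\Zed^n$ we write $x^v=\prod x_i^{v_i}$. The vector $(1,\dots,1)$ is denoted $\one$, and $\|\cdot\|$ is the Euclidean norm.

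\begin{defn}
Let $\cS=\{0,1\}^n\setminus\{0,\one\}$ and $\cV=\{-1,0,1\}^n\setminus\{0,\one,-\one\}$. Then
$$R(f)=\prod_{s\in\cS}(1-x^s).$$
Let $\cU\subset\Cx^{n-1}$ be the affine variety where $R\neq0$. A polynomial is {\it separated} if $\prod_{v\in\cV}(1-x^v)\neq0$. This is a Zariski open condition, and it implies that the discriminant $\Delta=\prod_{i<j}(x_i-x_j)^2$ is non-zero.
\end{defn}

The reduction modulo $2$ in the next proof is taken from Endo, Iwaki and Pajitnov \cite{EIP1}. Irreducibility of Cappell-Shaneson polynomials was first proved in \cite{GJ}.

\begin{lem}\label{modtwo}
An integer polynomial $f$ with $R(f)$ odd is irreducible and separated.
\begin{proof}
Modulo $2$, no non-empty proper subset of the roots has product $1$. The roots of any factor of $f$ over $\mathbb F_2$ do have product $1$. So $f$ is irreducible over $\mathbb F_2$, and its roots there are $\alpha,\alpha^2,\dots,\alpha^{2^{n-1}}$ for some $\alpha$. Writing $j$ in binary, we see that $\alpha^j\neq1$ whenever $0<|j|<2^n-1$. For $v\in\cV$, the integer $j=\sum v_i2^{i-1}$ lies in this range. Hence the integer $\prod_{v\in\cV}(1-x^v)$ is odd.
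\end{proof}
\end{lem}

\begin{defn}\label{randomdef}
Put
$$a=\lfloor n/2\rfloor-1,\qquad \delta=\frac{n-2a}{2\pi n},\qquad q=2^nn!.$$
Let $\bs$ be a uniformly random element of $\{0,1\}^n$. A second random vector $\bv$ is obtained as follows. Choose a uniformly random subset $I\subset\{1,\dots,n\}$ with $a$ elements. The coordinates of $\bv$ outside $I$ are $0$. Those in $I$ are independent, and equal to $1,0,-1$ with probabilities $\frac14,\frac12,\frac14$. Thus $\bv=0$ with probability $2^{-a}$, and otherwise $\bv\in\cV$.

Let $g(y)=(1-y)(1-y^{-1})$, and define
$$G=\prod_{v\in\cV}g(x^v)^{\,q\Pr(\bv=v)}\ \Big/\ \prod_{s\in\cS}g(x^s)^{\,q\Pr(\bs=s)}.$$
\end{defn}

The exponents in $G$ are integers. The numerator is symmetric in the roots, so it is an integer polynomial in the coefficients of $f$. The denominator is a power of $R$. Thus $G$ is a regular function on $\cU$, it is non-zero at separated polynomials, and it is a non-zero integer at Cappell-Shaneson polynomials. We write $\Ex'$ for an expectation with the terms for the vectors $0$ and $\one$ omitted.

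\begin{lem}\label{swap}
The random vectors $\bs$ and $\bv$ satisfy:
\begin{itemize}
\item[(a)] $\Ex\cos(\theta\cdot\bs)\leq\Ex\cos(\theta\cdot\bv)$ for all $\theta\in\Real^n$;
\item[(b)] $\Pr(\bs\in\Gamma)\leq\Pr(\bv\in\Gamma)$ for every subgroup $\Gamma\subset\Zed^n$;
\item[(c)] $\Ex|z\cdot\bs|-\Ex|z\cdot\bv|\geq\delta\|z\|$ for all $z\in\Real^n$.
\end{itemize}
\begin{proof}
Let $p(\theta)=|\Ex\, e^{i\theta\cdot\bs}|=\prod_i|\cos(\theta_i/2)|$. Given $I$, the expectation of $e^{i\theta\cdot\bv}$ is $\prod_{i\in I}\cos^2(\theta_i/2)$. Averaging over $I$ and using the inequality of arithmetic and geometric means,
\begin{equation}\label{charineq}
\Ex\cos(\theta\cdot\bv)\ \geq\ p(\theta)^{2a/n}\ \geq\ p(\theta)\ \geq\ \Ex\cos(\theta\cdot\bs).
\end{equation}
This gives (a). For (b), integrate (a) against Haar measure on the group of characters of $\Zed^n/\Gamma$.

For (c) we may assume $\|z\|=2$. Every real number $u$ satisfies $|u|=\frac2\pi\int_0^\infty(1-\cos tu)\,t^{-2}dt$. So by (\ref{charineq}), with $p=p(tz)$,
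$$\Ex|z\cdot\bs|-\Ex|z\cdot\bv|\ \geq\ \frac2\pi\int_0^\infty\frac{p^{2a/n}-p}{t^2}\,dt.$$
The integrand is non-negative, and we keep only the range $0<t<\pi/2$. There, $-\log\cos t=t^2/2+\cdots$ is a power series in $t^2$ with non-negative coefficients. Since $\sum(z_i/2)^2=1$, it follows that $t^2/2\leq-\log p\leq-\log\cos t$. Hence
$$p^{2a/n}-p\ \geq\ \Big(1-\frac{2a}n\Big)\,p\log\frac1p\ \geq\ \Big(1-\frac{2a}n\Big)\frac{t^2\cos t}{2}.$$
Integrating gives the lower bound $(1-2a/n)/\pi=\delta\|z\|$.
\end{proof}
\end{lem}

The next lemma says that when the roots go to infinity, $G$ tends to zero unless some $x^v$ approaches $1$ very quickly.

\begin{lem}\label{local}
Suppose the roots of a separated polynomial lie in a field with a real-valued valuation $\ord$. Put $z_i=\ord x_i$, $c(v)=\max\{0,\ord(1-x^v)\}$, and $\kappa=\max_{v\in\cV}c(v)$. Then
$$\tfrac1q\ord G\ \geq\ \delta\|z\|-2^{1-a}\kappa.$$
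\begin{proof}
Considering the sign of $z\cdot v$, one finds $\ord g(x^v)=2c(v)-|z\cdot v|$ for $v\in\cV$. As $z\cdot\one=0$, this gives
$$\tfrac1q\ord G=\Ex|z\cdot\bs|-\Ex|z\cdot\bv|+2\big(\Ex'c(\bv)-\Ex'c(\bs)\big).$$
For $\tau>0$, the set $\Gamma_\tau=\{v\in\Zed^n:\ord(1-x^v)\geq\tau\}$ is a subgroup. By Lemma \ref{swap}(b),
$$\Ex'c(\bs)\leq\int_0^\kappa\Pr(\bs\in\Gamma_\tau)\,d\tau\leq\int_0^\kappa\Pr(\bv\in\Gamma_\tau)\,d\tau=\Ex'c(\bv)+2^{-a}\kappa.$$
Now apply Lemma \ref{swap}(c).
\end{proof}
\end{lem}

We next recall logarithmic jet differentials \cite{GG, DL}. Let $X$ be a smooth complex projective variety, and $D$ a reduced divisor with simple normal crossings. Take local coordinates $t_1,\dots,t_r$ in which $D$ is given by $t_1\cdots t_e=0$. Put $u_i=\log t_i$ for $i\leq e$, and $u_i=t_i$ for $i>e$. A {\it logarithmic jet differential} of order $m$ and weight $w$ is locally a polynomial in the symbols $u_i^{(j)}$, $1\leq j\leq m$, with holomorphic coefficients, which is homogeneous of degree $w$ when $u_i^{(j)}$ has degree $j$. It is evaluated on a parametrized curve in $X\setminus D$ by reading $u_i^{(j)}$ as the $j$-th derivative of $u_i$. Differentiation along the curve is the derivation $d$ given by
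$$d\varphi=\sum_i\frac{\partial\varphi}{\partial u_i}\,u_i^{(1)}\quad\text{for functions }\varphi,\qquad d\,u_i^{(j)}=u_i^{(j+1)}.$$
Logarithmic jet differentials are the sections of a vector bundle $E_{m,w}$. This bundle has a filtration whose graded pieces are
\begin{equation}\label{graded}
\bigotimes_{j=1}^m\mathrm{Sym}^{l_j}\,\Omega^1_X(\log D),\qquad l_1+2l_2+\cdots+ml_m=w.
\end{equation}

\begin{thm}\cite{CP}\label{cpthm}
If a big line bundle on $X$ is a subsheaf of $\Omega^1_X(\log D)^{\otimes k}$ for some $k\geq1$, then $K_X+D$ is big.
\end{thm}

Let $Y\subset\cU$ be a closed irreducible subvariety, with closure $\overline Y\subset\Proj^{n-1}$. By resolution of singularities there is a birational morphism $\pi:X\to\overline Y$, with $X$ smooth and projective, such that $D=\pi^{-1}(\overline Y\setminus Y)$ is a simple normal crossing divisor. We take $D$ reduced. One says $Y$ is {\it of log general type} if $K_X+D$ is big.

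\begin{thm}\label{geomthm}
Let $n\geq44$. If $Y\subset\cU$ is closed, irreducible, of positive dimension, and contains a separated polynomial, then $Y$ is of log general type.
\begin{proof}
We regard the $x_i$ as multivalued algebraic functions on $X$. By hypothesis, none of $\Delta$, $G$, and $1-x^v$ for $v\in\cV$ vanishes identically. We will construct a jet differential that vanishes along the preimage of the hyperplane at infinity.

On a small ball in $X\setminus(D\cup\{\Delta=0\})$, let $L$ be the complex span of the functions $\log x_i$, taken modulo constants. Its dimension $m$ is positive because $Y$ is not a point, and $m\leq n-1$ because $\prod x_i=1$. Choose a basis $\ell_1,\dots,\ell_m$ of $L$ and put
$$W=\det\big(d^{\,i}\ell_j\big)_{1\leq i,j\leq m}.$$
This is a jet differential of order $m$ and weight $m(m+1)/2$ on the ball. To see that it is non-zero, choose points $P_0,\dots,P_m$ in the ball with $\det(\ell_j(P_i)-\ell_j(P_0))\neq0$, and an analytic arc in the ball through them. Along the arc, the derivatives of the $\ell_j$ are linearly independent analytic functions, so their Wronskian is not identically zero.

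Changing the basis multiplies $W$ by a non-zero constant. Analytic continuation acts on $L$ by permuting the $x_i$, so $W^{n!}$ is single-valued. Therefore
$$\Theta=\big(W\Delta^{n-1}\big)^{2q}\,G^{\,2^a}$$
is a non-zero holomorphic jet differential on $X\setminus(D\cup\{\Delta=0\})$.

We estimate the order of $\Theta$ along a prime divisor $B\subset X$. Work at a general point of $B$, in coordinates in which $B$ is $t=0$. The functions $x_i$ and the coefficients of $W$ are Puiseux series in $t$, with coefficients holomorphic in the other coordinates. Let $\ord$ denote the least exponent of $t$ that occurs. We may use a different basis of $L$ for each $B$.

Suppose first that $B\not\subset D$. Then $G$ is regular along $B$, and the $x_i$ are finite and non-zero there. A small loop around $B$ permutes the roots in cycles. Let $b$ be the sum of $l-1$ over the lengths $l$ of these cycles. Two roots in a cycle of length $l$ differ by a series of order at least $1/l$. So the cycle contributes at least $l(l-1)/l$ to $\ord\Delta$, and $\ord\Delta\geq b$.

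Modulo constants, the logarithms of the roots in that cycle are the $l$ conjugates of one power series in $t^{1/l}$. Their span is therefore spanned by functions $t^{j/l}\varphi_j$, where $0\leq j<l$ and $\varphi_j$ is holomorphic. Choose a basis of $L$ among these functions. At most $b$ of its members fail to be holomorphic. Since $d$ lowers orders by at most $1$, their columns in $W$ have order at least $-m$. The other columns are holomorphic. Hence $\ord W\geq-mb\geq-(n-1)\ord\Delta$, and $\ord\Theta\geq0$.

Now suppose that $B\subset D$, and define $z$ and $\kappa$ as in Lemma \ref{local}. The derivation $d$ now involves $t\,\partial/\partial t$ in place of $\partial/\partial t$, so it does not lower orders. Since $x_i$ is $t^{z_i}$ times a unit, $d\log x_i$ has order at least $0$. The same then holds for every entry of $W$. If $\kappa>0$, choose $v\in\cV$ with $\ord(1-x^v)=\kappa$. A branch of $\log x^v$ has order exactly $\kappa$. It is thus a non-zero element of $L$, and we take it as $\ell_1$. In all cases,
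$$\ord W\geq\kappa.$$
For the discriminant, number the roots so that $z_1\leq\cdots\leq z_n$. Using $\sum z_i=0$ and the Cauchy-Schwarz inequality,
$$\ord\Delta\ \geq\ 2\sum_{i<j}z_i\ =\ \sum_i(n+1-2i)z_i\ \geq\ -\sqrt{n^3/3}\,\|z\|.$$
When we combine these two bounds with Lemma \ref{local}, the terms in $\kappa$ cancel:
\begin{equation}\label{mainineq}
\tfrac1q\ord\Theta\ \geq\ \gamma\|z\|,\qquad\text{where}\quad\gamma=2^a\delta-2(n-1)\sqrt{n^3/3}.
\end{equation}
For either parity of $n$ we have $2^a(n-2a)\geq2^{n/2}$. So $\gamma>0$ provided
$$2^{n/2}>\frac{4\pi}{\sqrt3}\,(n-1)\,n^{5/2}.$$
At $n=44$ the left side is $4{,}194{,}304$ and the right side is less than $4{,}010{,}000$. From then on, increasing $n$ by $1$ multiplies the left side by $\sqrt2$ and the right side by less than $1.1$. Hence $\gamma>0$ for all $n\geq44$.

Let $H$ be the pullback to $X$ of the hyperplane at infinity. It is big, since $\pi$ is birational onto its image, and it is supported on $D$. Its multiplicity along $B$ is the largest order of pole of a coefficient of $f$, which is at most $\sum|z_i|\leq\sqrt n\,\|z\|$. Choose an integer $k\geq\sqrt n/(q\gamma)$. By (\ref{mainineq}) and Hartogs' theorem, $\Theta^k$ is a non-zero global section of $E_{m,w}\otimes\cO_X(-H)$, for some $w>0$.

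It follows that $\cO_X(H)$ maps non-trivially to one of the graded pieces (\ref{graded}). Each of these is a subbundle of a positive tensor power of $\Omega^1_X(\log D)$. Theorem \ref{cpthm} completes the proof.
\end{proof}
\end{thm}

\begin{cor}\label{curvecor}
For $n\geq44$, every algebraic curve in $\Cx^{n-1}$ contains only finitely many Cappell-Shaneson polynomials.
\begin{proof}
Suppose an irreducible curve contains infinitely many. It is then defined over $\Rat$, and its intersection $Y$ with $\cU$ has infinitely many integral points, since $1/R$ is an integer at each of these polynomials. By Siegel's theorem, $X$ has genus $0$ and $D$ has at most two points. So $K_X+D$ is not big. This contradicts Lemma \ref{modtwo} and Theorem \ref{geomthm}.
\end{proof}
\end{cor}

To treat subvarieties of higher dimension we replace Siegel's theorem by Vojta's inequality \cite{Voj, OAI}. For a divisor $D$ on a projective variety over $\Rat$, let $h_D$ be a logarithmic Weil height. For a finite set of primes $\Sigma$, let $N_\Sigma(D,P)$ be the sum of the local heights of $P$ with respect to $D$ at the primes not in $\Sigma$. The statement we use is the following.

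\begin{quote}
{\bf Vojta's inequality.} Let $X$ be a smooth projective variety over $\Rat$, with a simple normal crossing divisor $D$ and an ample divisor $F$. For every $\Sigma$ and every $\epsilon>0$, there is a proper closed subset $Z\subset X$ such that
$$h_{K_X+D}(P)\leq N_\Sigma(D,P)+\epsilon\,h_F(P)+O(1)\qquad\text{for all }P\in X(\Rat)\setminus Z.$$
\end{quote}

For an integer polynomial $f$, let $|f|$ be the largest absolute value of a coefficient. Let $R_\Sigma(f)$ be the largest divisor of $R(f)$ with no prime factor in $\Sigma$.

\begin{thm}\label{heightthm}
Assume Vojta's inequality. Let $n\geq44$, and let $\Sigma$ be a finite set of primes. There is a constant $C$ such that every integer polynomial $f$ with $R(f)$ odd satisfies
$$\log|f|\leq C\big(1+\log R_\Sigma(f)\big).$$
\begin{proof}
We show that every set $\mathcal F$ of such polynomials admits a constant $C$, by induction on the dimension of its Zariski closure $Y$ in $\cU$. Finite sets are trivial. Treating the components separately, we may assume that $Y$ is irreducible and of positive dimension. Its rational points are dense, so it is defined over $\Rat$, and we choose $\pi:X\to\overline Y$ over $\Rat$. By Lemma \ref{modtwo} and Theorem \ref{geomthm}, $K_X+D$ is big.

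The inductive hypothesis lets us discard the members of $\mathcal F$ lying in any proper closed subset of $Y$, and we do so freely. In particular we may assume that each $f\in\mathcal F$ is $\pi(P)$ for a unique $P\in X(\Rat)$.

Let $F$ be ample on $X$, and let $H$ be the pullback of the hyperplane at infinity. Choose $j>0$ such that $j(K_X+D)-F$ and $jF-H$ are linearly equivalent to effective divisors. Off the supports of those divisors,
$$\log|f|\leq j\,h_F(P)+O(1),\qquad h_F(P)\leq j\,h_{K_X+D}(P)+O(1).$$
Vojta's inequality with $\epsilon=1/(2j)$ then gives $h_F(P)\leq2jN_\Sigma(D,P)+O(1)$.

Let $D_0$ be the divisor on $\Proj^{n-1}$ defined by the product of the homogenization of $R$ with the coordinate vanishing at infinity. Then $D\leq\pi^*D_0$. Since $f$ has integer coefficients,
$$N_\Sigma(D,P)\leq N_\Sigma(D_0,f)+O(1)=\log R_\Sigma(f)+O(1).$$
Together these give $\log|f|\leq2j^2\log R_\Sigma(f)+O(1)$.
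\end{proof}
\end{thm}

The theorem applies to infinitely many polynomials in each degree, since $R(f)$ is odd whenever $f$ reduces to a primitive polynomial modulo $2$ \cite{EIP1}. So punctured tori occur in abundance as fibres of knots in mod $2$ homology spheres. What the theorem says is that the homology of these spheres must grow with the monodromy.

Passing from matrices to knots is standard. The argument is the one given in \cite{BBH} for $2$-knots.

\begin{prop}\label{rigid}
Let $n\geq5$. If a knot in a homotopy $(n+1)$-sphere is fibred, and its fibre is a punctured homotopy $n$-torus, then its complement is homeomorphic to $CS(A)$ for a Cappell-Shaneson matrix $A$.
\begin{proof}
Surgery on the knot gives a closed orientable manifold $N$ with the homology of $S^1\times S^n$, fibred over the circle by homotopy tori. The knot complement is the complement in $N$ of a section. The manifold $N$ is aspherical, with fundamental group $\Zed^n\rtimes_A\Zed$ for some $A\in SL_n(\Zed)$, and its homology shows that $A$ is a Cappell-Shaneson matrix.

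Closed aspherical manifolds of dimension at least $5$ with poly-$\Zed$ fundamental group are determined up to homeomorphism by that group \cite[\S15B]{Wall}. So we may identify $N$ with $N_A$. Since $I-A$ is invertible, all elements of $\Zed^n\rtimes_A\Zed$ that map to $1\in\Zed$ are conjugate. Our circle generates $H_1N_A$, so with a suitable orientation it is homotopic to the zero section. In these dimensions, homotopic locally flat circles are ambient isotopic.
\end{proof}
\end{prop}

\begin{cor}\label{maincor}
Assume Vojta's inequality, and let $n\geq44$. Then $SL_n(\Zed)$ contains only finitely many conjugacy classes of Cappell-Shaneson matrices. Up to homeomorphism, there are only finitely many complements of knots in homotopy $(n+1)$-spheres that are fibred by a punctured homotopy $n$-torus.
\begin{proof}
By Theorem \ref{heightthm} there are finitely many Cappell-Shaneson polynomials $f$ of degree $n$, and by Lemma \ref{modtwo} they are irreducible. The $GL_n(\Zed)$-conjugacy classes of matrices with characteristic polynomial $f$ correspond to the ideal classes of the order $\Zed[x]/(f)$ \cite{LM}, which are finite in number. Each splits into at most two $SL_n(\Zed)$-classes. The second claim follows from Proposition \ref{rigid}.
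\end{proof}
\end{cor}

The function $G$ can also be evaluated at a single polynomial, using the ordinary absolute value in place of a valuation. This gives an unconditional non-existence result.

\begin{prop}\label{galoisprop}
For all sufficiently large $n$, the Galois group of a Cappell-Shaneson polynomial of degree $n$ has order at least $2^{n/2}/(150\,n^{3/2})$. If this group is primitive, for example if $n$ is prime, then it contains the alternating group $A_n$.
\begin{proof}
Write $x_i=e^{z_i+i\theta_i}$, and let $h=\sum\max(0,z_i)$, so that $\|z\|\geq2h/\sqrt n$. No two roots have product $1$, so $f$ is not reciprocal. Smyth's theorem \cite{Smy} then gives $e^h>1.32$, and in particular $h>1/4$.

For $y\in\Cx^*$, let $\tilde y=y$ if $|y|\leq1$, and $\tilde y=1/y$ otherwise. Put $c_r(y)=-\log|1-r\tilde y|$ for $0<r\leq1$. Then $\log|g(y)|=\big|\log|y|\big|-2c_1(y)$. Since $|G(f)|\geq1$, Lemma \ref{swap}(c) gives
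\begin{equation}\label{arch}
\delta\|z\|\leq2\big(\Ex'c_1(x^\bs)-\Ex'c_1(x^\bv)\big).
\end{equation}
For $r<1$ and $v\in\Zed^n$ we have
$$c_r(x^v)=\sum_{j\geq1}\frac{r^j}{j}\,e^{-j|z\cdot v|}\cos(j\theta\cdot v)=\sum_{j\geq1}\frac{r^j}{j}\int_\Real\frac{\cos\big(j(\theta+\xi z)\cdot v\big)}{\pi(1+\xi^2)}\,d\xi.$$
So $\Ex\,c_r(x^\bs)\leq\Ex\,c_r(x^\bv)$ by Lemma \ref{swap}(a). As $c_r(1)=-\log(1-r)$ is positive,
\begin{equation}\label{smoothed}
\Ex'c_r(x^\bs)\leq\Ex'c_r(x^\bv)-2^{-a}\log(1-r).
\end{equation}

Let $\rho=\min_{s\in\cS}|1-x^s|$. The set of numbers $x^s$ is closed under inversion, so $\rho\leq2$. Take $r=1-\rho/n^2$. The triangle inequality gives $c_r(x^s)\geq c_1(x^s)-1/n^2$ for $s\in\cS$. The identity
$$|1-r\tilde y|^2-r|1-\tilde y|^2=(1-r)(1-r|\tilde y|^2)$$
gives $c_r\leq c_1-\frac12\log r\leq c_1+2/n^2$. Combining these with (\ref{arch}), (\ref{smoothed}) and $\delta\geq1/(\pi n)$,
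$$\frac{2h}{\pi n^{3/2}}\leq\frac6{n^2}+2^{1-a}\log\frac{n^2}{\rho}.$$
Since $h>1/4$, for large $n$ this implies
\begin{equation}\label{close}
\log\frac1\rho\ \geq\ \frac{2^{a-2}h}{\pi n^{3/2}}.
\end{equation}

Let $k$ be the order of the Galois group. Each $1-x^s$ is a unit, and its conjugates have absolute value at most $1+e^h\leq e^{4h}$. Taking the norm from the splitting field gives $\log(1/\rho)\leq4hk$. With (\ref{close}) and $a\geq(n-3)/2$, this is the stated bound on $k$. The last claim follows, because a primitive permutation group of degree $n$ not containing $A_n$ has order less than $50\,n^{\sqrt n}$ \cite{Mar}.
\end{proof}
\end{prop}

\begin{prob}
Show that there are no Cappell-Shaneson matrices in $SL_n(\Zed)$ when $n$ is large.
\end{prob}

Inequality (\ref{close}) is evidence for this: an example would have a product of eigenvalues whose distance from $1$ is doubly exponentially small in $n$. Theorem \ref{heightthm} cannot exclude such a coincidence, because we have no control over the constant $C$.

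The bound $44$ is unlikely to be sharp. It comes from comparing the probability $2^{-a}$ that $\bv$ vanishes with the poles of a Wronskian, and we used the vanishing of only one column of that Wronskian. It would be interesting to know the last dimension in which infinitely many knots are fibred by punctured tori.

\begin{thebibliography}{99}

\bibitem{BD} D.~Brotbek, Y.~Deng, {\it Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree}, Geom. Funct. Anal. 29 (2019).

\bibitem{BM} W.~D.~Brownawell, D.~W.~Masser, {\it Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986).

\bibitem{BBH} R.~Budney, B.~A.~Burton, J.~Hillman, {\it Triangulating a Cappell-Shaneson knot complement}, Math. Res. Lett. 19 (2012), 1117--1126.

\bibitem{CP} F.~Campana, M.~P\u{a}un, {\it Orbifold generic semi-positivity: an application to families of canonically polarized manifolds}, Ann. Inst. Fourier 65 (2015); and {\it Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

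\bibitem{CS} S.~E.~Cappell, J.~L.~Shaneson, {\it There exist inequivalent knots with the same complement}, Ann. of Math. 103 (1976), 349--353.

\bibitem{DL} G.~Dethloff, S.~Lu, {\it Logarithmic jet bundles and applications}, Osaka J. Math. 38 (2001).

\bibitem{EIP1} H.~Endo, K.~Iwaki, A.~Pajitnov, {\it Cappell-Shaneson polynomials}, arXiv:2507.10885.

\bibitem{EIP2} H.~Endo, K.~Iwaki, A.~Pajitnov, {\it Cappell-Shaneson knot pairs with the same Alexander polynomial}, arXiv:2604.01045.

\bibitem{GG} M.~Green, P.~Griffiths, {\it Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer (1980).

\bibitem{GJ} W.~Gu, S.~Jiang, construction of Cappell-Shaneson matrices of orders $6$ and $7$ (1999), as described in \cite{EIP1, EIP2}.

\bibitem{Hal} G.~Hal\'asz, {\it Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977).

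\bibitem{KKS} J.~Kahn, J.~Koml\'os, E.~Szemer\'edi, {\it On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. 8 (1995).

\bibitem{LM} C.~G.~Latimer, C.~C.~MacDuffee, {\it A correspondence between classes of ideals and classes of matrices}, Ann. of Math. 34 (1933).

\bibitem{Mar} A.~Mar\'oti, {\it On the orders of primitive groups}, J. Algebra 258 (2002).

\bibitem{OAI} OpenAI, {\it Vojta's conjecture and strong Bombieri-Lang}, preprint, 11 December 2026, as cited in arXiv:2612.21341.

\bibitem{Smy} C.~J.~Smyth, {\it On the product of the conjugates outside the unit circle of an algebraic integer}, Bull. London Math. Soc. 3 (1971).

\bibitem{Voj} P.~Vojta, {\it Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer (1987).

\bibitem{Vol} J.~F.~Voloch, {\it Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. 16 (1985).

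\bibitem{Wall} C.~T.~C.~Wall, {\it Surgery on compact manifolds}, second edition, Amer. Math. Soc. (1999).

\end{thebibliography}

\end{document}
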